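# A short proof of vanishing and spreading for a competition model with nonlocal diffusion and free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Ni and Shi described the long-time behaviour of a Lotka–Volterra competition system with nonlocal diffusion in which an invader occupies an interval with two free boundaries. We give short, self-contained proofs of all three of their theorems at full strength. The main idea is to remove time from the problem by studying the time integral of the invader and the lower limit of the native species. The only auxiliary results are two elementary lemmas, both proved here.

## 1. The results

Consider, for $t>0$,

$$
\begin{cases}
u_t=d_1(J_1*u-u)+u(1-u-kv), & g(t)<x<h(t),\\
v_t=d_2(J_2*v-v)+\gamma v(1-v-bu), & x\in\mathbb R,\\
u=0, & x\notin(g(t),h(t)),\\
h'(t)=\mu\int_{h(t)}^{\infty}(J_1*u)(t,y)\,dy,\\
g'(t)=-\mu\int_{-\infty}^{g(t)}(J_1*u)(t,y)\,dy.
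\end{cases}\tag{1}
$$

Here $*$ is convolution in $x$, and $d_1,d_2,k,b,\gamma,\mu>0$. The kernels are continuous, bounded, even and nonnegative, with $J_i(0)>0$ and $\int J_i=1$. Initially $h(0)=-g(0)=h_0>0$. The data $u_0,v_0$ are continuous, bounded and nonnegative, $u_0$ is positive exactly on $(-h_0,h_0)$, and $v_0\not\equiv0$.

This is the problem of [5], with the constant called $h$ there renamed $b$. The condition $v_0\not\equiv0$ is tacit in [5] and explicit in its sequel [6]. Without it, $v\equiv0$.

Problem (1) has a unique global solution, with $u,v$ continuous, nonnegative and bounded (see [2] and [5, Theorem A]). The fronts are monotone. We denote their limits by $g_\infty,h_\infty$ and put $I=(g_\infty,h_\infty)$. When $I$ is bounded, its principal eigenvalue $\lambda_p$ is the number for which there is a positive $\varphi\in C(\bar I)$ with

$$
d_1\Big(\int_I J_1(x-y)\varphi(y)\,dy-\varphi(x)\Big)=\lambda_p\varphi(x),\qquad x\in\bar I. \tag{2}
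$$

The following are Theorems 1.1, 1.2 and 1.4 of [5]. Unless otherwise stated, limits are taken as $t\to\infty$.

**Theorem 1.** *Suppose that $I$ is bounded. Then $d_1>1-k$ and $\lambda_p\le k-1$. Moreover,*

$$
\int_{\mathbb R}u(t,x)\,dx\to0,\qquad \int_{-L}^{L}|v(t,x)-1|\,dx\to0\quad\text{for every }L>0,
$$

*and $v\to1$ uniformly on compact subsets of $\mathbb R\setminus I$.*

Put $\delta=d_1+k-1$ and

$$
F(s)=\gamma(1-bk)s^2+[\delta\gamma b-\gamma(1-bk)-d_2]s-\delta\gamma b .
$$

**Theorem 2.** *Suppose that $I$ is bounded.*

*(i) If $d_1\ge1$, or if $F$ has no zero in $[0,1]$, then*

$$
u\to0\ \text{ uniformly on }\mathbb R,\qquad v\to1\ \text{ locally uniformly on }\mathbb R. \tag{3}
$$

*(ii) Otherwise, let $s_*\in(0,1)$ be the smallest zero of $F$ in $[0,1]$. Then either (3) holds, or there is an open set $\Omega\subsetneq I$ with $|\Omega|=|I|$ such that $(u,v)\to(0,1)$ locally uniformly on $\Omega$ and $(u,v)\to(ks_*-\delta,\,1-s_*)$ at every point of $I\setminus\Omega$.*

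**Theorem 3.** *Suppose that $I$ is unbounded and $k<1$. Then $I=\mathbb R$ and, locally uniformly,*

$$
(u,v)\to(1,0)\ \text{ if }b\ge1,\qquad (u,v)\to\Big(\frac{1-k}{1-bk},\frac{1-b}{1-bk}\Big)\ \text{ if }b<1 .
$$

### Previous work

The model with local diffusion is due to Du and Lin [3]. The one-species nonlocal problem was treated by Cao, Du, Li and Li [1]. The first vanishing theorems for nonlocal competition systems, such as that of Du, Wang and Zhao [7], required everywhere positive kernels. Du, Ni and Shi [5] removed that assumption for (1). Theirs are the only proofs of Theorems 1–3 known to me.

Their proof of Theorem 1 studies sliding spatial averages of both species. It uses Barbalat's lemma repeatedly, a formula for the one-sided derivatives of a maximum, and the spectral and steady-state theory of the nonlocal logistic equation from [1]. Their proof of Theorem 2 follows orbits through continuous families of invariant rectangles, estimates the time spent on each side, and separates cases according to the roots of $F$. Their proof of Theorem 3 is an infinite iteration based on lemmas from other papers.

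### What is new

The contribution is the proof, which rests on four simplifications.

1. A bounded front makes $U(x)=\int_0^\infty u(t,x)\,dt$ integrable near that front, and the equation passes this property inwards. This also gives $\int_0^\infty\!\int_{\mathbb R}u\,dx\,dt<\infty$ in Theorem 1, an estimate not in [5].
2. The function $\liminf_{t\to\infty}v(t,x)$ is a stationary supersolution almost everywhere. One convolution makes it continuous, and the minimum principle identifies it.
3. A one-line inequality for tent functions replaces the theory of the logistic equation.
4. Algebraic inequalities between upper and lower limits replace the families of rectangles and the iteration.

We take for granted only the existence of the objects in the statements, namely the solution and the eigenpair (2). We do not address the conjecture in [5] that the second alternative in Theorem 2(ii) never occurs.

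## 2. Two lemmas

Fix $r>0$ such that $J_1,J_2>0$ on $[-r,r]$. Since $u$ and $v$ are bounded, they are Lipschitz in $t$, and there is a constant $C$ such that

$$
u_t\ge d_1J_1*u-Cu\quad\text{for }g(t)<x<h(t),\qquad v_t\ge -Cv\quad\text{for all }x. \tag{4}
$$

For $t>0$ we have $v(t,\cdot)>0$. Indeed, at a zero of $v(t,\cdot)$ we have $v_t=0$, hence $J_2*v=0$, so $v(t,\cdot)$ vanishes nearby. The zero set is therefore open and closed. It is not all of $\mathbb R$, because $v(t,\cdot)\ge e^{-Ct}v_0$. In the same way, $u(t,\cdot)>0$ on $(g(t),h(t))$.

For a bounded function $w(t,x)$ and a nonempty set $K\subset\mathbb R$, write

$$
w_K=\limsup_{t\to\infty}\ \sup_{x\in K}w(t,x).
$$

The first lemma is a one-sided form of the classical fluctuation lemma [8]. A two-sided form for spatial maxima is used in [5, 7]. The one-sided form suffices here and is much easier to prove.

**Lemma A.** *Let $w$ be bounded and Lipschitz in $t$. Then there are $t_n\to\infty$ and $x_n\in K$ such that $w_t(t_n,x_n)$ exists,*

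$$
w(t_n,x_n)\to w_K\qquad\text{and}\qquad \liminf_{n\to\infty} w_t(t_n,x_n)\ge0 .
$$

*Proof.* Otherwise there are $\eta,T>0$ such that $w_t\le-\eta$ at all points of $[T,\infty)\times K$ where $w_t$ exists and $w>w_K-\eta$. For each $x\in K$, the function $(w-w_K+\eta)_+$ then decreases at rate at least $\eta$ until it vanishes, and it stays zero afterwards. Since $w$ is bounded, $w\le w_K-\eta$ on $K$ after a time independent of $x$. This contradicts the definition of $w_K$. ∎

Applied to $v$ with $K=\mathbb R$, the lemma gives $0\le d_2(v_{\mathbb R}-v_{\mathbb R})+\gamma v_{\mathbb R}(1-v_{\mathbb R})$. Hence

$$
v_{\mathbb R}\le1. \tag{5}
$$

**Lemma B.** *Let $J\in\{J_1,J_2\}$, $d,\beta>0$ and $a\in\mathbb R$, and let $K$ be a compact interval. Let $w\ge0$ be bounded and continuous on $[T,\infty)\times\mathbb R$, with*

$$
w>0\quad\text{and}\quad w_t\ge d(J*w-w)+\beta w(a-w)\qquad\text{on }[T,\infty)\times K. \tag{6}
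$$

*(i) Let $\phi:\mathbb R\to[0,1]$ be continuous on $K$ and zero off $K$, with $d(J*\phi-\phi)\ge\lambda\phi$ on $K$. If $0<c<a+\lambda/\beta$, then $w(t,\cdot)\ge c\phi$ for all large $t$.*

*(ii) Let $0<c<a$ and $K=[x_0-R,x_0+R]$. If $R$ is large enough, depending only on $J,d,\beta,a,c$, then for all large $t$,*

$$
w(t,x)\ge c\,(1-|x-x_0|/R)\qquad\text{on }K.
$$

*Proof.* (i) Choose $0<\eta<\lambda+\beta(a-c)$ and $0<\sigma_0<\min_K w(T,\cdot)$. Put $\sigma(t)=\min\{c,\sigma_0e^{\eta(t-T)}\}$. It suffices to show that $w>\sigma\phi$ on $[T,\infty)\times K$.

If this fails, equality holds at a first time $t>T$ and some $x\in K$. Then $w(t,\cdot)\ge\sigma(t)\phi$ on $\mathbb R$. Comparing left derivatives at $(t,x)$ and using (6), we get

$$
\eta w\ \ge\ w_t\ \ge\ \lambda w+\beta(a-c)w .
$$

This is impossible because $w(t,x)>0$.

(ii) We may take $x_0=0$. Let $\phi_R(x)=(1-|x|/R)_+$. Since $|x+y|+|x-y|=2\max\{|x|,|y|\}$,

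$$
\tfrac12\big(\phi_R(x+y)+\phi_R(x-y)\big)\ \ge\ \min\{\phi_R(x),\phi_R(y)\}\ \ge\ \phi_R(x)\phi_R(y).
$$

Integrating against the even kernel $J(y)$ gives $J*\phi_R\ge\big(\int J\phi_R\big)\phi_R$. So (i) applies with $\lambda=d\big(\int J\phi_R-1\big)$, which tends to $0$ as $R\to\infty$. ∎

Piecewise linear lower solutions of this kind have been used for nonlocal equations by Du and Ni [4].

## 3. Proof of Theorem 1

**Step 1. If at least one endpoint of $I$ is finite, then $u(t,x)\to0$ for a.e. $x$.**

By reflection, assume $h_\infty<\infty$. Let $U(x)=\int_0^\infty u(t,x)\,dt\in[0,\infty]$. Integrating $h'(t)\ge\mu\int_{h_\infty}^\infty J_1*u\,dy$ in time gives, by Tonelli's theorem,

$$
\mu\int_{h_\infty}^\infty (J_1*U)(y)\,dy\le h_\infty-h_0 .
$$

Thus $J_1*U<\infty$ a.e. on $(h_\infty,\infty)$. We also have two implications.

* If $(J_1*U)(x)<\infty$, then $U$ is integrable on $(x-r,x+r)$, since $\min_{[-r,r]}J_1>0$.
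* If $x\in I$ and $U(x)<\infty$, then $(J_1*U)(x)<\infty$. Indeed, choose $\tau$ with $g(\tau)<x<h(\tau)$. Integrating (4) gives $d_1\int_\tau^\infty (J_1*u)(t,x)\,dt\le\sup u+CU(x)$.

Applying these alternately shows that $U$ is locally integrable on $(h_\infty-nr,\infty)$ for $n=1,2,\dots$, where we stop if $h_\infty-nr<g_\infty$. Since $U=0$ off $I$, we obtain $U\in L^1_{\rm loc}(\mathbb R)$. So for a.e. $x$ the function $u(\cdot,x)$ is nonnegative, Lipschitz and integrable, and therefore tends to $0$.

For the rest of this section $I$ is bounded.

**Step 2. We have $v(t,x)\to1$ for a.e. $x$.**

Let $p(x)=\liminf_{t\to\infty}v(t,x)$. This is a Borel function, and $0\le p\le1$ by (5). On compact intervals disjoint from $I$, $v$ satisfies (6) with $a=1$. Lemma B(ii) therefore gives $p(x)\to1$ as $|x|\to\infty$.

At any $x$ where $u(t,x)\to0$, apply Lemma A to $-v$ with $K=\{x\}$. The equation for $v$ and Fatou's lemma give

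$$
0\ge d_2(J_2*p-p)+\gamma p(1-p)\qquad\text{at }x .
$$

So $P=J_2*p$ satisfies $p\ge P$ a.e., and hence $P\ge J_2*P$ everywhere.

The function $P$ is continuous, is at most $1$, and tends to $1$ at $\pm\infty$. If $P\not\equiv1$, it has a rightmost global minimum point. At that point $J_2*P>P$, a contradiction. Hence $P\equiv1$ and $p=1$ a.e. Together with (5), this proves the claim.

**Step 3. The three limits.**

The two integral limits follow from Steps 1 and 2 by dominated convergence. Since the kernels are bounded and integrable and $v$ is bounded, they imply

$$
J_1*u\to0\quad\text{and}\quad J_2*v\to1\qquad\text{locally uniformly}. \tag{7}
$$

Hence $z=1-v$ satisfies

$$
z_t=\gamma(1-z)(bu-z)-d_2z+o(1)\qquad\text{locally uniformly}. \tag{8}
$$

Let $K$ be compact. Then $0\le z_K\le1$ by (5), and Lemma A applied to (8) gives

$$
d_2z_K\le\gamma(1-z_K)(bu_K-z_K). \tag{9}
$$

If $u_K=0$, this forces $z_K=0$, and then $v\to1$ uniformly on $K$ by (5). This applies in particular when $K\subset\mathbb R\setminus I$.

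**Step 4. The two inequalities.**

Suppose that $\lambda_p>k-1$, and choose $0<2\varepsilon<\lambda_p+1-k$. Normalise $\max\varphi=1$. Take a compact interval $K\subset I$, of positive length, with

$$
d_1\|J_1\|_\infty|I\setminus K|\le\varepsilon\min\varphi .
$$

By (2), $\phi=\varphi\mathbf 1_K$ satisfies $d_1(J_1*\phi-\phi)\ge(\lambda_p-\varepsilon)\phi$ on $K$. By (5), $u$ satisfies (6) on $K$ with $\beta=1$ and $a=1-k-\varepsilon$, for large $T$. Lemma B(i) gives $u\ge c\varphi$ on $K$ for some $c>0$ and all large $t$. This contradicts Step 1, so $\lambda_p\le k-1$.

Finally, (2) shows that $\lambda_p>-d_1$. Hence $d_1>1-k$. ∎

## 4. Proof of Theorem 2

As in [5], we regard (1) at each $x$ as a perturbed planar system and use invariant regions. Here two fixed quadrants will suffice.

By Theorem 1, $\delta>0$. Thus $F(0)=-\delta\gamma b$ and $F(1)=-d_2$ are both negative. For $s<1$ put

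$$
\ell(s)=ks-\delta,\qquad G(s)=\frac sb\Big(1+\frac{d_2}{\gamma(1-s)}\Big).
$$

Both functions are strictly increasing, $G(0)=0$, and

$$
F(s)=\gamma b(1-s)\big(\ell(s)-G(s)\big).
$$

By (7) and (8), with errors that are locally uniform in $x$,

$$
\begin{aligned}
u_t&=u\big(\ell(z)-u\big)+o(1)\qquad\text{wherever }u>0,\\
z_t&=\gamma b(1-z)\big(u-G(z)\big)+o(1).
\end{aligned}\tag{10}
$$

Let $K$ be compact. Inequality (9) says that $z_K<1$ and $G(z_K)\le u_K$. If $u_K>0$, Lemma A applied to $u$ gives $u_K\le\ell(z_K)$. The case $u_K=0$ was settled in Step 3. We therefore have the dichotomy

$$
(u,v)\to(0,1)\text{ uniformly on }K,\qquad\text{or}\qquad 0<u_K\le\ell(z_K)\ \text{ and }\ F(z_K)\ge0. \tag{11}
$$

**Part (i).** If $d_1\ge1$, then $\ell<0\le G$ on $[0,1)$. So under either hypothesis $F<0$ on $[0,1]$. Now (11), applied to compact sets containing $\bar I$, gives (3).

**Part (ii).** For $\alpha>0$ and $0<s<1$, consider the quadrants

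$$
\begin{aligned}
Q^-&=\{u<\alpha,\ z<s\}\qquad\text{when }\ell(s)<\alpha<G(s),\\
Q^+&=\{u>\alpha,\ z>s\}\qquad\text{when }G(s)<\alpha<\ell(s).
\end{aligned}
$$

Each is a *trap* in the following sense. If $(u,z)(t,x)$ lies in it at arbitrarily large times, then from some time on $(u,z)(t,y)$ lies in it for all $y$ in a fixed neighbourhood of $x$.

Indeed, on the sides $u=\alpha$ and $z=s$ of $Q^-$, (10) gives respectively

$$
u_t\le\alpha(\ell(s)-\alpha)+o(1)<0,\qquad z_t\le\gamma b(1-s)(\alpha-G(s))+o(1)<0 .
$$

On the sides of $Q^+$ the reverse inequalities hold. So after some time no orbit with $|y-x|\le1$ can leave the quadrant. Choose a later time at which the orbit of $x$ is inside, and use continuity in $y$.

Let $N$ be the closed set of points of $\mathbb R$ having no neighbourhood on which $(u,v)\to(0,1)$ uniformly. Fix $x\in N$, and let $m=\liminf z(t,x)$ and $M=\limsup z(t,x)$. Then $0\le m\le M<1$. We show that $m=M=s_*$.

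*Suppose that $m<s_*$.* Take $s\in(m,s_*)$. Since $F(s)<0$, there is an $\alpha$ with

$$
\max\{\ell(s),G(m)\}<\alpha<G(s).
$$

By (10) and Lemma A for $-z$ on $\{x\}$, there are $t_n\to\infty$ with $z(t_n,x)\to m$ and $\limsup u(t_n,x)\le G(m)$. So $Q^-$ traps a compact neighbourhood $K$ of $x$. Then $z_K\le s<s_*$, and hence $F(z_K)<0$. By (11), this contradicts $x\in N$.

*Suppose that $M>s_*$.* Then $F(M)\ge0$, by (11) with $K=\{x\}$. The polynomial $F$ has degree at most two, is negative at $0$ and $1$, and vanishes at $s_*$. It is therefore strictly concave. Take $s\in(s_*,M)$. Then $F(s)>0$, so there is an $\alpha$ with

$$
G(s)<\alpha<\min\{\ell(s),G(M)\}.
$$

By (10) and Lemma A for $z$ on $\{x\}$, there are $t_n\to\infty$ with $z(t_n,x)\to M$ and $\liminf u(t_n,x)\ge G(M)$. So $Q^+$ traps a neighbourhood of $x$. This contradicts $\int u\,dx\to0$.

Thus $z(t,x)\to s_*$. By (11), $0<\limsup u(t,x)\le\ell(s_*)$, and in particular $x\in I$. For large $t$ we then have $u(t,x)>0$ and $u_t\ge u(\ell(z)-u)$ at $x$. Comparison with the logistic ODE gives $\liminf u(t,x)\ge\ell(s_*)$. Hence

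$$
(u,v)(t,x)\to(ks_*-\delta,\ 1-s_*)\qquad\text{for every }x\in N .
$$

Since $\ell(s_*)>0$, Step 1 shows that $|N|=0$. If $N$ is empty, (3) follows by compactness. Otherwise $\Omega=I\setminus N$ has all the stated properties. ∎

## 5. Proof of Theorem 3

Fix $0<a<1-k$. By (5), $u$ satisfies (6) on every compact interval in $I$, for large $T$. Since $I$ contains arbitrarily long intervals, Lemma B(ii) gives $\liminf_{t\to\infty}u(t,x)>0$ on some open interval. By Step 1 of Section 3, neither endpoint of $I$ is finite. Thus $I=\mathbb R$.

With $K$ ranging over compact intervals, define

$$
\bar u=\sup_K u_K,\qquad \underline u=\inf_K\ \liminf_{t\to\infty}\ \min_{x\in K}u(t,x),
$$

and define $\bar v,\underline v$ in the same way.

For every $a<1-k\bar v$, the function $u$ satisfies (6) on every $K$, for large $T$. The same holds for $v$ with any $a<1-b\bar u$. Letting $R\to\infty$ and then $c\uparrow a$ in Lemma B(ii) gives

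$$
\underline u\ge1-k\bar v,\qquad \underline v\ge1-b\bar u. \tag{12}
$$

(Each inequality is trivial if its right side is not positive.)

Since $v$ is bounded and $J_2$ is a probability density, $(J_2*v)_K\le\bar v$. Lemma A therefore gives

$$
0\le d_2(\bar v-v_K)+\gamma v_K(1-v_K-b\underline u).
$$

Letting $K$ increase to $\mathbb R$, and arguing in the same way for $u$, we obtain

$$
\bar v\le(1-b\underline u)_+,\qquad \bar u\le(1-k\underline v)_+. \tag{13}
$$

If $b\ge1$, then (12) and (13) give $\bar v\le(1-\underline u)_+\le k\bar v$. So $\bar v=0$, and then $1\le\underline u\le\bar u\le1$.

If $b<1$, they give $\bar u\le1-k+bk\bar u$ and $\bar v\le1-b+bk\bar v$. That is,

$$
\bar u\le u^*:=\frac{1-k}{1-bk},\qquad \bar v\le v^*:=\frac{1-b}{1-bk}.
$$

Now (12) yields $\underline u\ge1-kv^*=u^*$ and $\underline v\ge1-bu^*=v^*$.

In both cases the upper and lower limits equal the asserted values, which proves the locally uniform convergence. ∎
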